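\documentclass[12pt]{article}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\dd}{\mathrm{d}}

\title{Interacting diffusions on sparse graphs:\\ hydrodynamics from a single contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Oliveira, Reis and Stolerman showed that local weak convergence of finite networks implies an almost sure hydrodynamic limit for the interacting diffusions that they carry. We give a short proof of this theorem. The one analytic step is to check that a particle-by-particle iteration is a pathwise contraction on a space of diameter one. This yields well-posedness on infinite networks, locality, and continuity in the network. The bounded differences inequality does the rest. We use no heat kernel bound, tightness argument, covariance estimate or stochastic calculus. The proof also removes the original hypotheses on volume growth, edge weights and maximum degree.
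\end{abstract}

\section{Introduction}

We begin with an example. Place an oscillator at each vertex of the Erd\H{o}s--R\'enyi graph $G(n,c/n)$, and let the phases follow the noisy Kuramoto dynamics
\[
\dd\theta_i(t)=\frac1{\deg(i)}\sum_{j\sim i}\sin\bigl(\theta_j(t)-\theta_i(t)\bigr)\,\dd t+\omega_i\,\dd t+\dd B_i(t),\qquad 0\le t\le T,
\]
with i.i.d.\ frequencies and initial phases. Oliveira, Reis and Stolerman \cite{ORS} proved that the empirical measure of the $n$ trajectories converges almost surely. The limit is the law of the root's trajectory when the same dynamics is run on a Poisson Galton--Watson tree.

They deduced this from a general theorem: if a sequence of networks converges in the local weak sense, then so do the networks marked with the diffusions. Their proof uses heat kernel estimates and needs several side conditions on the networks. This suggests a question.

\medskip\noindent\textbf{Problem:} \emph{How much analysis is needed to pass from convergence of the networks to convergence of the diffusions?}

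\medskip
We show that Banach's fixed point theorem and one standard concentration inequality are enough, and that the side conditions can be dropped. Section~\ref{sec:informal} describes the results, and Section~\ref{sec:comments} explains the argument and its sources.

\section{Informal definitions and main results}\label{sec:informal}

\subsection{Infinite networks and interacting diffusions}

A \emph{network} $N=(G,\mu,\omega,\xi)$ consists of:
\begin{enumerate}
\item a countable, locally finite graph $G=(V,E)$, possibly with loops;
\item a weight $\mu_e>0$ on each edge $e$;
\item a media variable $\omega_v\in\R$ and an initial condition $\xi_v\in\R$ at each vertex $v$.
\end{enumerate}
Set $P_{vu}=\mu_{vu}/\sum_{w\sim v}\mu_{vw}$ if $u\sim v$, and $P_{vu}=0$ otherwise. Each row of $P$ has finitely many nonzero entries and sums to at most $1$.

Fix $T>0$, a Lipschitz function $\psi:\R^2\to\R$ and a bounded Lipschitz function $\phi:\R^4\to\R$. Given independent standard Brownian motions $B=(B_v)_{v\in V}$, we study the system
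\begin{equation}\label{eq:sde}
\dd\theta_v(t)=\sum_{u}P_{vu}\,\phi\bigl(\theta_u(t),\theta_v(t);\omega_v,\omega_u\bigr)\,\dd t+\psi\bigl(\theta_v(t);\omega_v\bigr)\,\dd t+\dd B_v(t)
\end{equation}
on $[0,T]$, with $\theta_v(0)=\xi_v$ for all $v\in V$. This is the model of \cite{ORS}.

\begin{theorem}[Informal version of Theorem~\ref{thm:kernel}]
On every network, system \eqref{eq:sde} has a unique strong solution. Its law near a vertex depends continuously on the network near that vertex.
\end{theorem}

\subsection{Local weak limits and hydrodynamics}

Finite networks converge in the local weak sense when the marked neighborhood of a uniformly chosen vertex converges in law. Let $N^\theta$ be the network $N$ with each initial condition replaced by the whole trajectory.

\begin{theorem}[Informal version of Theorem~\ref{thm:hydro} and Corollary~\ref{cor:chaos}]
Suppose $N_n$ has $n$ vertices and converges in the local weak sense to a random rooted network $(N,o)$. Then, almost surely, $N_n^\theta$ converges in the same sense to $(N^\theta,o)$, and the empirical measure of the trajectories converges to the law of $\theta_o$.
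\end{theorem}

\begin{remark}
Theorems 4 and 5 of \cite{ORS} reach these conclusions under three more hypotheses. The infinite network must grow at most exponentially, its weights must be bounded away from $0$ and $\infty$, and the maximum degree of $N_n$ must be $n^{o(1)}$. Those theorems are therefore special cases of the ones proved here.
\end{remark}

\section{Comments, references and organization}\label{sec:comments}

\subsection{Comment on proofs}

The noise is additive, so we may freeze it and treat \eqref{eq:sde} as a deterministic equation. One would like to run Picard's iteration uniformly over the vertices. This fails on an infinite graph, because $\xi_v$, $\omega_v$ and $B_v$ need not be bounded in $v$.

The remedy is to iterate on the interaction alone. In each round, every particle solves its own scalar equation exactly, with the interaction computed from the previous round. Since $\phi$ is bounded, any two configurations are at bounded uniform distance after one round. Since the interaction is an average, each further round halves that distance in a suitable norm. The $k$-th iterate is thus within $2^{-k}$ of the solution, for every network, vertex and noise. It is also a continuous function of the data in a ball of radius $k$. So it suffices to prove the theorems for such local functions, and that takes a few lines.

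\subsection{Discussion}

The proof in \cite{ORS} combines a vector Gronwall inequality, the Carne--Varopoulos bound, a limit along growing balls, and a separate stability estimate for finite networks. Its locality bound contains the size of the boundary of a ball, which is why a growth condition is needed. Inequality \eqref{eq:contraction} below replaces all these steps. We keep the framework of \cite{ORS} and its idea of applying bounded differences to a localized statistic.

Lacker, Ramanan and Wu \cite{LRW} independently treated unweighted graphs with much more general coefficients; see also the survey \cite{Ram}. They already use the averaged form of the interaction to avoid growth conditions. They prove well-posedness, continuity in law and decay of correlations by separate arguments, and obtain convergence of the empirical measure in probability. B{\l}aszczyszyn, Yogeshwaran and Yukich \cite{BYY} adapt their $L^2$ estimates to spatial random graphs. Our argument relies on additive noise and bounded $\phi$, and does not cover the state-dependent diffusion coefficients of \cite{LRW}.

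The closest work in method is that of Neuman and Tuschmann \cite{NT} on stochastic games. They take equilibria to the local weak limit, in law and in probability, by approximating them with the iterates of a contraction. Guo and Yan \cite{GY} treat the noise as part of the input in a model with hitting times.

The tools we use are classical. The pathwise treatment of additive noise in mean-field limits goes back to Tanaka \cite{Tan}; see also \cite{CDFM}. The weighted norm is Bielecki's \cite{Bie}. The iteration is a form of the waveform relaxation method of circuit simulation \cite{LRS}. Discarding vertices with large neighborhoods is a routine device in local convergence. Our contribution is to combine these so that one estimate, free of any assumption on the network, gives the almost sure theorem.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:main} states the results precisely. Section~\ref{sec:locality} contains the contraction argument. Sections~\ref{sec:infinite} and~\ref{sec:hydro} deduce the two theorems. No result of the works discussed above is used in the proofs.

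\section{Preliminaries}\label{sec:prelim}

\subsection{Functions and probability measures}

Choose $L>0$ such that $|\phi|\le L$ and both $\phi$ and $\psi$ are $L$-Lipschitz for the $\ell^1$ norm. We give $\sX=C([0,T];\R)$ the norm
\[
\|f\|=\sup_{0\le t\le T}e^{-5Lt}|f(t)|,
\]
which is equivalent to the uniform norm. Write $(If)(t)=\int_0^tf(s)\,\dd s$. Integrating $|f(s)|\le e^{5Ls}\|f\|$ gives
\begin{equation}\label{eq:I}
\|If\|\le \|f\|/(5L).
\end{equation}

Let $M$ be a separable metric space, and let $\sP(M)$ be its Borel probability measures with the weak topology. A \emph{test function} is a $1$-Lipschitz map $h:M\to[-1,1]$. We write $m(h)=\int h\,\dd m$. We need two standard facts.

\begin{enumerate}
\item[(F1)] There is a countable family of test functions such that $m_n\to m$ in $\sP(M)$ whenever $m_n(h)\to m(h)$ for all $h$ in the family. (Take $h=\min\{1/j,\dd(\cdot,M\setminus O)\}$, with $j\ge1$ an integer and $O$ a finite union of sets from a countable base. Then $\liminf m_n(W)\ge m(W)$ for every open $W$, and the portmanteau theorem applies.)
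\item[(F2)] \emph{Bounded differences} \cite{McD}. Let $Z$ be a measurable function of $n$ independent random elements that changes by at most $c$ when any one argument is changed. Then $\Prob(|Z-\E Z|\ge t)\le2\exp(-2t^2/(nc^2))$ for all $t>0$.
\end{enumerate}

\subsection{Rooted networks and local weak convergence}

For a vertex $o$ of $N$, let $(N,o)_r$ be the subnetwork induced by the vertices within distance $r$ of $o$, rooted at $o$. Its number of vertices is $|(N,o)_r|$. Let $[N,o]$ be the connected component of $o$, up to isomorphisms preserving the root and all marks, and let $[N,o]_r$ be the class of $(N,o)_r$.

The classes $[N,o]$ form the space $\sN^*$. The space $\sC^*$ is defined in the same way, with paths $x_v\in\sX$ in place of the numbers $\xi_v$. For $x\in\sX^V$ we write $N^x=(G,\mu,\omega,x)$.

On either space, call $(r,\delta)$ \emph{good} for two rooted networks if some isomorphism of the rooted graphs underlying their $r$-balls changes each mark by at most $\delta$. The \emph{local metric} is
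\[
\dd\bigl([N,o],[N',o']\bigr)=\min\Bigl\{1,\ \inf\Bigl\{\frac1{1+r}+\delta:\ (r,\delta)\text{ is good}\Bigr\}\Bigr\}.
\]
It induces the usual local topology \cite{AS,Bor}, which is the one used in \cite{ORS}. Both spaces are separable, because finite networks with marks in a countable dense set are dense.

For a finite network, with either kind of marks, put $U(N)=|V|^{-1}\sum_{v\in V}\delta_{[N,v]}$. We say that $N_n$ \emph{converges in the local weak sense} to $\nu$ if $U(N_n)\to\nu$ weakly.

\section{Main results}\label{sec:main}

\begin{theorem}[Well-posedness and continuity; proof in Section~\ref{sec:infinite}]\label{thm:kernel}
For every network $N$, system \eqref{eq:sde} has a pathwise unique strong solution $\theta$. The law $\Theta[N,o]$ of $[N^\theta,o]$ depends only on $[N,o]$, and the map $\Theta:\sN^*\to\sP(\sC^*)$ is continuous.
\end{theorem}

For $\nu\in\sP(\sN^*)$ we may therefore define $\nu\Theta=\int\Theta[N,o]\,\dd\nu([N,o])\in\sP(\sC^*)$.

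\begin{theorem}[Hydrodynamic limit; proof in Section~\ref{sec:hydro}]\label{thm:hydro}
Let $N_n$ be networks with vertex sets $[n]=\{1,\dots,n\}$ that converge in the local weak sense to $\nu\in\sP(\sN^*)$. Then
\[
U(N_n^\theta)\to\nu\Theta\quad\text{in }\sP(\sC^*),\text{ almost surely}.
\]
The Brownian motions used for different values of $n$ may be coupled in any way.
\end{theorem}

\begin{corollary}[Empirical measure and propagation of chaos]\label{cor:chaos}
In the setting of Theorem~\ref{thm:hydro}, the measure $n^{-1}\sum_{v\in[n]}\delta_{\theta_v}$ converges almost surely in $\sP(\sX)$ to the law of the root's trajectory under $\nu\Theta$. Moreover, for bounded continuous $f_1,\dots,f_m:\sC^*\to\R$,
\[
\E\prod_{i=1}^mU(N_n^\theta)(f_i)\to\prod_{i=1}^m\nu\Theta(f_i).
\]
\end{corollary}

\begin{proof}
Reading off the root's trajectory is a continuous map $\sC^*\to\sX$, which gives the first claim. The second follows by bounded convergence.
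\end{proof}

\section{The Locality Lemma}\label{sec:locality}

This section is deterministic. For a network $N$ and $x\in\sX^V$, define the interaction felt by $v$ as the path
\[
F_v(x)=\sum_uP_{vu}\,\phi\bigl(x_u(\cdot),x_v(\cdot);\omega_v,\omega_u\bigr)\in\sX .
\]
Replacing the Brownian motions by arbitrary paths $b\in\sX^V$ turns \eqref{eq:sde} into
\begin{equation}\label{eq:path}
x_v=\xi_v+b_v+IF_v(x)+I\psi(x_v;\omega_v)\qquad(v\in V).
\end{equation}

\begin{definition}
A function of $(N,o,b)$ is \emph{$r$-local} if:
\begin{enumerate}
\item it depends only on the ball $(N,o)_r$ and the paths $b_u$ at its vertices, up to rooted isomorphism; and
\item when the graph underlying that ball is fixed, it is continuous in the finitely many marks and paths.
\end{enumerate}
\end{definition}

\begin{lemma}[Locality]\label{lem:local}
For all $N$ and $b$, system \eqref{eq:path} has exactly one solution $\theta\in\sX^V$. There are $\theta^{(k)}\in\sX^V$, $k\ge1$, such that for every vertex $v$:
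\begin{enumerate}
\item[(a)] $\|\theta_v-\theta_v^{(k)}\|\le2^{-k}$;
\item[(b)] $\theta_v^{(k)}$ is a $k$-local function of $(N,v,b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{One particle.} Let $y\in\sX$ and $w\in\R$. By \eqref{eq:I}, the map $z\mapsto y+I\psi(z;w)$ is a $\frac15$-contraction of $\sX$. Call its fixed point $S(y,w)$. If $z=S(y,w)$ and $z'=S(y',w')$, then \eqref{eq:I} gives $\|z-z'\|\le\|y-y'\|+\frac15(\|z-z'\|+|w-w'|)$. Hence
\begin{equation}\label{eq:S}
\|S(y,w)-S(y',w')\|\le\tfrac54\|y-y'\|+\tfrac14|w-w'| .
\end{equation}

\emph{The contraction.} The solutions of \eqref{eq:path} are exactly the fixed points of the map $\Phi:\sX^V\to\sX^V$ given by
\[
\Phi(x)_v=S\bigl(\xi_v+b_v+IF_v(x),\,\omega_v\bigr).
\]
Give $\sX^V$ the complete metric $\rho(x,x')=\min\{1,\sup_v\|x_v-x'_v\|\}$. Recall that $\sum_uP_{vu}\le1$. So $\|F_v(x)-F_v(x')\|$ is at most $2L$, because $|\phi|\le L$. It is also at most $2L\sup_u\|x_u-x'_u\|$, because $\phi$ is $L$-Lipschitz. It is therefore at most $2L\rho(x,x')$, and \eqref{eq:I} and \eqref{eq:S} give
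\begin{equation}\label{eq:contraction}
\rho\bigl(\Phi(x),\Phi(x')\bigr)\le\frac54\cdot\frac1{5L}\cdot2L\,\rho(x,x')=\frac12\,\rho(x,x').
\end{equation}
By Banach's theorem, $\Phi$ has a unique fixed point $\theta$. Put $\theta^{(0)}=0$ and $\theta^{(k+1)}=\Phi(\theta^{(k)})$. Since $\rho\le1$, we get $\rho(\theta,\theta^{(k)})\le2^{-k}$. For $k\ge1$ this is (a).

\emph{Locality of the iterates.} We prove (b) by induction, starting from the trivial case $k=0$. The path $\theta_v^{(k+1)}$ is computed from $\xi_v$, $b_v$, the weights of the edges at $v$, and the pairs $(\omega_u,\theta_u^{(k)})$ with $u=v$ or $u\sim v$. It is continuous in these, by \eqref{eq:S} and because the weights are positive. Each ball $(N,u)_k$ involved lies inside $(N,v)_{k+1}$. So $\theta^{(k+1)}_v$ is $(k+1)$-local.
\end{proof}

\begin{remark}
A faster rate is available, although we do not need it. With $\lambda>L$ in place of $5L$ in the norm, the factor $\frac12$ in \eqref{eq:contraction} becomes $2L/(\lambda-L)$. Taking $\lambda=L+k/T$ gives
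\[
\sup_{v\in V}\,\sup_{t\le T}|\theta_v(t)-\theta_v^{(k)}(t)|\le e^{LT}(2eLT/k)^k .
\]
This is the decay $\exp(-k\log k+O(k))$ given by the heat kernel argument of \cite{ORS}, with no factor for the size of the boundary.
\end{remark}

\section{Interacting diffusions over infinite graphs}\label{sec:infinite}

We now prove Theorem~\ref{thm:kernel}.

\subsection{Proof of existence and uniqueness}

System \eqref{eq:sde} is \eqref{eq:path} with $b=B$, so Lemma~\ref{lem:local} gives existence and pathwise uniqueness. By (a) and (b), the map $b\mapsto\theta_v$ is a uniform limit of maps that are continuous for the product topology, so it is measurable. The restriction of $\theta$ to $[0,t]$ is the solution with horizon $t$, and hence a measurable function of the restriction of $B$ to $[0,t]$. Thus $\theta$ is a strong solution.

\subsection{Proof of continuity}

Define two functions with values in $\sC^*$:
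\[
\Gamma(N,o,b)=[N^\theta,o],\qquad \Gamma_k(N,o,b)=[N^{\theta^{(k)}},o]_k .
\]
Part (a) of Lemma~\ref{lem:local} says that $(k,2^{-k})$ is good for this pair. With part (b), we obtain
\begin{equation}\label{eq:approx}
\dd(\Gamma,\Gamma_k)\le\varepsilon_k:=\frac1{1+k}+2^{-k}\ \text{ everywhere},\qquad\text{and $\Gamma_k$ is $2k$-local.}
\end{equation}
In particular $\Gamma(N,o,B)=\lim_k\Gamma_k(N,o,B)$ is measurable, and its law depends only on $[N,o]$.

Let $h$ be a test function on $\sC^*$, and put
\[
g[N,o]=\E\,h(\Gamma(N,o,B)),\qquad g_k[N,o]=\E\,h(\Gamma_k(N,o,B)).
\]
Suppose $[N_j,o_j]\to[N,o]$. For large $j$ we can label $(N_j,o_j)_{2k}$ so that it has the same rooted graph as $(N,o)_{2k}$, with marks converging to those of $(N,o)_{2k}$. Use the same Brownian motions on all these balls. Since $\Gamma_k$ is $2k$-local, bounded convergence gives $g_k[N_j,o_j]\to g_k[N,o]$.

So $g_k$ is continuous. By \eqref{eq:approx} we have $|g-g_k|\le\varepsilon_k$, so $g$ is continuous too. As $g[N,o]=\Theta[N,o](h)$, fact (F1) shows that $\Theta$ is continuous. \qed

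\section{Hydrodynamic limit}\label{sec:hydro}

It remains to prove Theorem~\ref{thm:hydro}. Fix a test function $h$ on $\sC^*$, let $B$ denote the Brownian motions driving $N_n$, and put
\[
Y_n=U(N_n^\theta)(h)=\frac1n\sum_{v\in[n]}h(\Gamma(N_n,v,B)).
\]
By (F1), it is enough to show that $Y_n\to\nu\Theta(h)$ almost surely. The function $g$ of Section~\ref{sec:infinite} is bounded and continuous, so
\[
\E Y_n=U(N_n)(g)\to\nu(g)=\nu\Theta(h).
\]
We must therefore show that $Y_n-\E Y_n\to0$ almost surely.

\medskip\noindent\emph{Localization.} Fix integers $k,K\ge1$, and set
\[
A_n=\{v\in[n]:|(N_n,v)_{4k}|\le K\},\qquad Z_n=\frac1n\sum_{v\in A_n}h(\Gamma_k(N_n,v,B)).
\]
By \eqref{eq:approx}, for every value of the noise,
\begin{equation}\label{eq:YZ}
|Y_n-Z_n|\le\varepsilon_k+\bigl(1-|A_n|/n\bigr).
\end{equation}
The size of the $4k$-ball is a locally constant function on $\sN^*$. Hence $1-|A_n|/n$ converges to $p_{k,K}:=\nu\bigl(|(N,o)_{4k}|>K\bigr)$.

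\medskip\noindent\emph{Concentration.} Changing one path $B_w$ affects only the terms of $Z_n$ whose index $v\in A_n$ is within distance $2k$ of $w$. If $v_0$ is one such index, then all of them lie in $(N_n,v_0)_{4k}$, so there are at most $K$ of them. Thus $Z_n$ changes by at most $2K/n$, and (F2) gives
\[
\Prob\bigl(|Z_n-\E Z_n|\ge t\bigr)\le2\exp\Bigl(-\frac{nt^2}{2K^2}\Bigr)\qquad(t>0).
\]
By the Borel--Cantelli lemma, $Z_n-\E Z_n\to0$ almost surely.

\medskip\noindent\emph{Conclusion.} The bound \eqref{eq:YZ} also holds for $|\E Y_n-\E Z_n|$. So, almost surely, for all $k$ and $K$,
\[
\limsup_{n\to\infty}|Y_n-\E Y_n|\le2\varepsilon_k+2p_{k,K}.
\]
Balls are finite, so $p_{k,K}\to0$ as $K\to\infty$. Letting $K\to\infty$ and then $k\to\infty$ completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{AS} D.~Aldous and J.~M.~Steele. The objective method: probabilistic combinatorial optimization and local weak convergence. In \emph{Probability on Discrete Structures}, Springer, 2004, 1--72.

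\bibitem{Bie} A.~Bielecki. Une remarque sur la m\'ethode de Banach--Cacciopoli--Tikhonov dans la th\'eorie des \'equations diff\'erentielles ordinaires. \emph{Bull. Acad. Polon. Sci. Cl. III} 4 (1956), 261--264.

\bibitem{BYY} B.~B{\l}aszczyszyn, D.~Yogeshwaran and J.~E.~Yukich. Limit theory for Lipschitz-localized statistics in random geometric models. arXiv:2605.28430, 2026.

\bibitem{Bor} C.~Bordenave. \emph{Lecture notes on random graphs and probabilistic combinatorial optimization}, 2016.

\bibitem{CDFM} M.~Coghi, J.-D.~Deuschel, P.~K.~Friz and M.~Maurelli. Pathwise McKean--Vlasov theory with additive noise. \emph{Ann. Appl. Probab.} 30 (2020), 2355--2392.

\bibitem{GY} Y.~Guo and Q.~Yan. Particle systems with local interactions via hitting times and cascades on graphs. arXiv:2505.18448, 2025.

\bibitem{LRW} D.~Lacker, K.~Ramanan and R.~Wu. Local weak convergence for sparse networks of interacting processes. \emph{Ann. Appl. Probab.} 33 (2023), no.~2. arXiv:1904.02585.

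\bibitem{LRS} E.~Lelarasmee, A.~E.~Ruehli and A.~L.~Sangiovanni-Vincentelli. The waveform relaxation method for time-domain analysis of large scale integrated circuits. \emph{IEEE Trans. Comput.-Aided Des. Integr. Circuits Syst.} 1 (1982), 131--145.

\bibitem{McD} C.~McDiarmid. On the method of bounded differences. In \emph{Surveys in Combinatorics 1989}, Cambridge University Press, 1989, 148--188.

\bibitem{NT} E.~Neuman and S.~Tuschmann. Stochastic games on large sparse graphs. arXiv:2602.15557, 2026.

\bibitem{ORS} R.~I.~Oliveira, G.~H.~Reis and L.~M.~Stolerman. Interacting diffusions on sparse graphs: hydrodynamics from local weak limits. \emph{Electron. J. Probab.} 25 (2020), 1--35. Theorem numbers refer to arXiv:1812.11924.

\bibitem{Ram} K.~Ramanan. Interacting stochastic processes on sparse random graphs. In \emph{Proceedings of the International Congress of Mathematicians 2022}, EMS Press. arXiv:2401.00082.

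\bibitem{Tan} H.~Tanaka. Limit theorems for certain diffusion processes with interaction. In \emph{Stochastic Analysis (Katata/Kyoto, 1982)}, North-Holland, 1984, 469--488.

\end{thebibliography}
\end{document}
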